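# Improved Actions using Positive Cubature

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a step of the tensor renormalization group can be made free of the sign problem while keeping the accuracy of the signed truncation. Given a non-negative tensor network and a truncation to $\chi$ states by the higher-order singular value decomposition, we construct a non-negative network with at most $\chi(\chi+1)/2$ states and at most twice the truncation error. This number of states is optimal to within one, whereas the Positive Tensor Truncation of Segall, Gazit, and Podolsky can require exponentially many. We also show, within the standard theory of corrections to scaling, that averaging over two orientations of the simulation box cancels the leading correction from lattice anisotropy exactly and without tuning. All results are analytical.

## I. Introduction

Near a continuous phase transition, very different systems share the same critical exponents and scaling functions. A simulation, however, sees this universal behavior only through corrections that decay as powers of the system size $L$ [1]. In the three-dimensional XY universality class, the leading correction has exponent $\omega=0.789(4)$ [2]. A further correction, with exponent $\omega_4\approx2.025$, arises because the lattice breaks rotational symmetry [3,4].

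Improved actions [5] are lattice models chosen to make these corrections small. The most accurate Monte Carlo study of the XY class known to us, by Hasenbusch [4], tunes the couplings of a clock model and obtains $1/\nu=1.48872(5)$ and $\eta=0.03816(2)$. In that family of models either correction can be removed, but no point was found at which both vanish.

Segall, Gazit, and Podolsky [6] avoid tuning by applying a few steps of the tensor renormalization group (TRG) [7,8] and simulating the resulting network. The usual truncation, based on the higher-order singular value decomposition (HOSVD), produces negative weights. They therefore introduce the Positive Tensor Truncation (PTT), which divides the bond states into subsectors by hand and keeps one state from each. Two problems remain. First, truncation errors limit the improvement, and the PTT has no guarantee of keeping pace with the HOSVD as the bond dimension grows. Second, a correction close to $L^{-2}$ survives in several observables.

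Other approaches leave the first problem open. Non-negative matrix factorization gives a positive renormalization scheme [9], and a change of gauge can reduce the negativity of a tensor [10], but neither comes with a bound relative to signed truncations. Stochastic projectors [11,12] remove the truncation bias, but they require a network contraction for each sample and do not supply a fixed local action.

In this paper, we solve the first problem and remove the anisotropic part of the second. In both cases we use a positive cubature rule: a sum with few terms and positive weights that reproduces a prescribed set of averages exactly. Applied to bond states, it converts any HOSVD truncation into a sign-free one of comparable error, with an optimal number of states. Applied to orientations of the simulation box, it lowers the anisotropy corrections from $L^{-\omega_4}$ to $O(L^{-4})$.

Several ingredients are known. Reducing a positive sum by Carathéodory's theorem, while controlling a residual, is the basis of the kernel quadrature of Hayakawa, Oberhauser, and Lyons [13]. The count $\chi(\chi+1)/2$ appears in the exact factorization of completely positive matrices [14,15]. Non-negative orthogonal factorization is known to be a clustering problem [16]. Our boxes are cells of coincidence-site lattices [17], and tilted boundary conditions have been used in two-dimensional finite-size scaling [18]. To our knowledge, the truncation guarantee for tensor networks, the separation from the PTT, and the exact cancellation of anisotropy are new.

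## II. Improved Actions from Positive Cubature

In this section we describe the two constructions. Their properties are stated in Sec. III and derived in Sec. IV and the appendices.

### A. Tensor representation and truncation

We consider a network of non-negative tensors on a periodic cubic lattice. The main example is the XY model in the worm representation [6,19]. There, every bond state carries an integer net current, and a tensor entry vanishes unless current is conserved.

Contracting a block of sites gives a tensor $M\ge0$ with $k$ enlarged legs, each with $N$ states. For one substep of the higher-order TRG $k=4$, and for a whole cube $k=6$. We write $X_1,\dots,X_k$ for the enlarged indices and $y$ for all others. The notation $A\cdot M$ means that a matrix $A$, which may depend on the bond, acts on each enlarged leg. Norms are Frobenius norms. If the network has a unit cell of several sites, squared norms are averaged over the cell.

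An orthogonal truncation uses an $N\times\chi$ matrix $O$ with $O^TO=1$ at both ends of a bond. The truncated tensor and its reconstruction are

$$
\tilde T=O^T\cdot M,\qquad \tilde M=O\cdot\tilde T. \tag{1}
$$

The fidelity $\mathcal F$ of Ref. [6] and the error $\epsilon$ are

$$
\mathcal F=\frac{\|\tilde T\|^2}{\|M\|^2},\qquad
\epsilon=1-\mathcal F=\frac{\|M-\tilde M\|^2}{\|M\|^2}. \tag{2}
$$

The HOSVD takes the columns of $O$ to be the leading eigenvectors of $\rho=M'M'^T/\|M\|^2$, where $M'$ is $M$ viewed as a matrix from one leg to all the others. The PTT instead requires $O\ge0$, which forces the columns to have disjoint supports.

### B. Truncation error

We need a measure of error that also applies to truncations that are not projections. Applying the same isometry at both ends of a bond does not change the partition function. We therefore say that $T$ *represents $M$ with error $\delta$* if the old and new bond spaces have isometries $I$ and $J$ into a common space such that

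$$
\|I\cdot M-J\cdot T\|^2\le\delta\,\|M\|^2. \tag{3}
$$

Legs that are not truncated are left unchanged. For an orthogonal truncation, the choice $I=1$, $J=O$ gives $\delta=\epsilon$, so Eq. (3) extends Eq. (2).

### C. Cubature truncation

We keep the signed matrix $O$ and look for weights $w_X\ge0$, most of them zero, such that

$$
\sum_{X=1}^N w_X\,O_{Xa}O_{Xb}=\delta_{ab}. \tag{4}
$$

The new bond states are those with $w_X>0$. Their number is the new bond dimension $D$, and the new tensor is

$$
T_{X_1\dots X_k y}=\sqrt{w_{X_1}\cdots w_{X_k}}\;\max\big(\tilde M_{X_1\dots X_k y},0\big). \tag{5}
$$

Without the maximum, Eq. (5) would be an exact rewriting of the HOSVD network in an overcomplete basis. In this basis the entries are those of $\tilde M$, which is close to the non-negative tensor $M$. The weights are chosen to make the discarded negative part small.

The weights may depend on the bond. We color each bond by its direction and by the parity of its position along that direction, and use one set of weights per color. No tensor then has two legs of the same color, and the unit cell has at most $2\times2\times2$ sites.

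### D. Rotated boxes

Let $Q$ be a rotation matrix with columns $\mathbf q_1,\mathbf q_2,\mathbf q_3$, such that the vectors $L\mathbf q_j$ have integer components. Identifying sites that differ by these vectors gives a cubic box with $L^3$ sites, rotated relative to the lattice. The action is unchanged, and winding numbers and momenta are measured along the $\mathbf q_j$.

For $L$ divisible by three, the smallest example $Q_3$ has the periods

$$
\tfrac L3(2,2,-1),\qquad \tfrac L3(-1,2,2),\qquad \tfrac L3(2,-1,2). \tag{6}
$$

The same identifications are generated by $(3L,0,0)$, $(-L,L,0)$, and $\frac L3(-2,-2,1)$. This box can therefore be stored as a $3L\times L\times L/3$ array with shifted boundary conditions.

## III. Results

### A. Accuracy of the cubature truncation

Let $\tilde M_-=\max(-\tilde M,0)$ and $\epsilon_-=\|\tilde M_-\|^2/\|M\|^2$. Since $M\ge0$, we have $\tilde M_-\le|M-\tilde M|$ entry by entry, and hence $\epsilon_-\le\epsilon$.

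**Theorem 1.** *Consider any non-negative network and any orthogonal truncation to $\chi$ states, with error $\epsilon$. One linear program per color yields weights for which the non-negative tensors (5) represent $M$ with*

$$
D\le\frac{\chi(\chi+1)}2,\qquad \delta=\epsilon+\epsilon_-\le2\epsilon. \tag{7}
$$

*If $M$ conserves a current and $O$ has $\chi_q$ columns of current $q$, then $T$ conserves the current exactly and $D\le\sum_q\chi_q(\chi_q+1)/2$. If $\tilde M\ge0$, the new network has exactly the partition function of the signed one.*

No subsectors have to be chosen. Because $T$ is again non-negative, the step can be iterated, with Eq. (7) holding at each step. As an example, the eleven leading HOSVD states of the XY model found in Ref. [6] have multiplicities $1,1,4,4,1$ for currents $2,-2,1,-1,0$. They give $D\le23$.

Different weights on different colors break the lattice symmetry by an amount controlled by the truncation error. The next result keeps the symmetry, at the cost of a bound that depends on the tail of the spectrum.

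**Theorem 2.** *Let $M\ge0$ be translation invariant, with the same $\rho$ on all $k$ enlarged legs, and let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the eigenvalues of $\rho$. Let $G$ be a group of permutations of the bond states that commutes with $\rho$ and with the HOSVD projector $OO^T$. There is a single $G$-invariant set of weights for all bonds such that*

$$
D\le|G|\,\frac{\chi(\chi+1)}2,\qquad
\delta=\epsilon+k\,2^k\Big(\sum_{a>\chi}\Lambda_a^{1/(k+1)}\Big)^{k+1}. \tag{8}
$$

*The tensor $T$ inherits every symmetry of $M$ that permutes the legs and acts on their states through $G$.*

For a cubic block of the XY model, $G$ is generated by the symmetries of a face and by current reversal, so $|G|\le16$. Whenever the HOSVD error falls faster than every power of $\chi$, Eq. (8) gives a fully symmetric, sign-free action whose error falls faster than every power of $D$.

### B. Optimality and comparison with the PTT

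**Theorem 3.** *There are non-negative tensors with each of the following properties.*

*(a) For any $\chi\ge2$: the HOSVD with $\chi$ states is exact, and every exact non-negative representation has $D\ge\chi(\chi+1)/2-1$.*

*(b) For any $\chi$: the HOSVD with $\chi$ states is exact, and every PTT with $D$ states has*

$$
\mathcal F\le\frac14\Big(1+2\sqrt{\ln(\sqrt2D)/\chi}\,\Big)^4. \tag{9}
$$

*In particular, $\mathcal F\ge0.9$ requires $D\ge e^{\chi/29}/\sqrt2$.*

*(c) For any $N\ge2$: the HOSVD with two states is exact, and every PTT with $D\le N/2$ states has $\mathcal F\le\cos^4(\pi/8D)$.*

*(d) For any $\chi\ge2$: every non-negative representation that uses the same isometries on all legs and has $\delta\le C\epsilon$ obeys $D+\chi\ge e^{(\chi-1)/8}/(1+\sqrt{5C})^2$.*

Part (a) shows that no sign-free scheme can guarantee an error proportional to $\epsilon$ with two fewer states than Theorem 1. Part (d) shows that enlarging the unit cell is necessary for such a guarantee with polynomially many states.

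Parts (b) and (c) hold for every choice of subsectors. In these examples the cubature truncation is exact with at most $\chi(\chi+1)/2$ and three states, respectively. The separation does not come from the freedom in Eq. (3). A PTT tensor has norm $\sqrt{\mathcal F}\|M\|$, so its error is at least $(1-\sqrt{\mathcal F})^2$ for any isometries.

### C. Scalar observables

The stiffness and wrapping probabilities used in Ref. [6] are determined by the weights $Z_{\mathcal W}$ of the sectors with winding numbers $\mathcal W$. Let $M$ be the exact tensor of an $\ell\times\ell\times\ell$ block. A network of $V=L^3$ copies of $M$ is then the original model at size $\ell L$. For even $L$, the tensors of Theorems 1 and 2 satisfy

$$
\sum_{\mathcal W}\big|Z_{\mathcal W}(T)-Z_{\mathcal W}(M)\big|
\le\|M\|^V\Big[(1+\sqrt\delta)^V-1\Big]. \tag{10}
$$

The same argument gives this bound for the signed HOSVD with $\epsilon$ in place of $\delta$. If the HOSVD is accurate entry by entry, $|\tilde M-M|\le\tau M$ with $\tau<1$, we have the stronger statement

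$$
(1-\tau)^V\le Z_{\mathcal W}(T)/Z_{\mathcal W}(M)\le(1+\tau)^V. \tag{11}
$$

At fixed $L$, these bounds control the approach to exact blocking, in which a correction with exponent $\omega_i$ is reduced by $\ell^{-\omega_i}$.

### D. Corrections to scaling from lattice anisotropy

The results so far are unconditional. We now use the scaling theory [1,3,5] that underlies the fits of Refs. [2,4,6], with its tensor structure made explicit.

**Scaling assumption.** Let $R$ be an observable defined relative to the axes of the box and divided by its leading power of $L$. At fixed $(g-g_c)L^{1/\nu}$, where $g$ is the coupling, $R$ is a smooth function of the variables $u_iL^{-\omega_i}$. Each scaling field $u_i$ is a tensor of definite spin, with components taken along the axes of the box. It is a bulk property, independent of the boundary conditions and invariant under the cubic rotations of the lattice. The function is covariant under the cubic rotations of the box.

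We write $\omega_l$ for the smallest exponent with spin $l>0$. Unitarity of the fixed point gives $\omega_l\ge l-2$ [20].

**Theorem 4.** *Let the action have cubic symmetry, and let $R$ be averaged over the cubic rotations of the box. Under the scaling assumption,*

$$
R(L,Q)=R_0(L)+\kappa_4(Q)A_4(L)+\kappa_6(Q)A_6(L)+O\big(L^{-2\omega_4}+L^{-\omega_8}\big). \tag{12}
$$

*Here $R_0$ involves only scalar fields, $A_l=O(L^{-\omega_l})$, and none of these depends on $Q$. The coefficients are independent of the model and the observable:*

$$
\kappa_4=\frac{5\sum_{ij}Q_{ij}^4-9}{6},\qquad
\kappa_6=\frac{77\sum_{ij}Q_{ij}^6-105\sum_{ij}Q_{ij}^4+90}{6}. \tag{13}
$$

*Consequently,*

$$
\frac{13}{40}R(L,1)+\frac{27}{40}R(L,Q_3)=R_0(L)+O(L^{-4}). \tag{14}
$$

*No single cubic box has $\kappa_4=0$.*

**Table I.** Anisotropy coefficients of the box $Q_n$, which exists when $n$ divides $L$.

| Box | Vectors $n\mathbf q_j$ | $\kappa_4$ | $\kappa_6$ |
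|---|---|---|---|
| Standard | $(1,0,0),(0,1,0),(0,0,1)$ | $1$ | $1$ |
| $Q_3$ | $(2,2,-1),(-1,2,2),(2,-1,2)$ | $-13/27$ | $103/243$ |
| $Q_5$ | $(3,4,0),(-4,3,0),(0,0,5)$ | $29/125$ | $-383/625$ |
| $Q_7$ | $(2,3,6),(3,-6,2),(6,2,-3)$ | $-17/343$ | $1147/16807$ |

Equation (14) removes the linear contribution of every spin-4 field at once, including mixed terms such as $L^{-\omega-\omega_4}$. It requires no knowledge of any exponent or amplitude. It also applies to the derivatives with respect to $g$ that determine $\nu$, and to the two-point function at momenta $2\pi Q\mathbf n/L$, averaged over the cubic images of $\mathbf n$.

Because the weights are positive, the cancellation does not amplify statistical errors. Suppose the two boxes give variances $\sigma_1^2/t$ and $\sigma_2^2/t$ in run time $t$. Dividing the time in the ratio $13:27$ gives the average a variance of $(13\sigma_1^2+27\sigma_2^2)/40t$.

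Table I offers two variants. The single box $Q_7$ reduces the spin-4 term by a factor of about twenty. The boxes $1,Q_3,Q_5$ with weights $(679,2916,3125)/6720$ cancel both $A_4$ and $A_6$.

## IV. Methods

### A. Selection of states

We first prove Theorem 1. For given weights, define the $D\times\chi$ matrix $U_{Xa}=\sqrt{w_X}\,O_{Xa}$. Equation (4) states that $U^TU=1$, so the network of tensors $U\cdot\tilde T$ has the partition function of $\tilde T$. The entries of $U\cdot\tilde T$ are $\sqrt{w_{X_1}\cdots w_{X_k}}\,\tilde M_{X_1\dots X_ky}$. Therefore

$$
\mathcal E\equiv\|T-U\cdot\tilde T\|^2
=\sum_{X_1,\dots,X_k,y}w_{X_1}\cdots w_{X_k}\,(\tilde M_-)^2_{X_1\dots X_ky}, \tag{15}
$$

averaged over the unit cell, with each leg carrying the weights of its color. If $\tilde M\ge0$, then $T=U\cdot\tilde T$, which proves the last claim of the theorem.

Start from $w\equiv1$ on every color. This satisfies Eq. (4) and gives $\mathcal E=\epsilon_-\|M\|^2$. No tensor has two legs of the same color, so $\mathcal E$ is an affine function of the weights of any one color, with non-negative coefficients.

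We minimize $\mathcal E$ over one color at a time, subject to $w\ge0$ and Eq. (4). Each step is a linear program that is feasible and bounded below, with $\chi(\chi+1)/2$ equality constraints. It therefore has an optimal basic solution, with at most that many nonzero weights. No step increases $\mathcal E$. After one pass through the colors, the bound on $D$ holds and

$$
\mathcal E\le\epsilon_-\|M\|^2. \tag{16}
$$

To compare $T$ with $M$, complete $O$ and $U$ to orthogonal matrices $(O,O_\perp)$ and $(U,U_\perp)$. Take the common space to be $\mathbb R^\chi\oplus\mathbb R^{N-\chi}\oplus\mathbb R^{D-\chi}$, with the isometries

$$
Iv=(O^Tv,\;O_\perp^Tv,\;0),\qquad Jv=(U^Tv,\;0,\;U_\perp^Tv). \tag{17}
$$

With $\tilde T$ placed in the first summand on every leg, we have

$$
I\cdot M=\tilde T+E_1,\qquad J\cdot T=\tilde T+E_2,
$$

where $\|E_1\|^2=\epsilon\|M\|^2$ and $\|E_2\|^2=\mathcal E$. Every nonzero entry of $E_1$ has an index in the second summand, and no nonzero entry of $E_2$ does. The two are thus orthogonal, and

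$$
\|I\cdot M-J\cdot T\|^2=\epsilon\|M\|^2+\mathcal E. \tag{18}
$$

Equations (16) and (18) give Eq. (7).

Finally, suppose the columns of $O$ have definite currents. Columns with different currents have disjoint supports, so their constraints in Eq. (4) hold automatically. This leaves $\sum_q\chi_q(\chi_q+1)/2$ constraints. The tensor $\tilde M$ conserves current, and Eq. (5) preserves its zeros. The isometries (17) can be chosen separately in each current sector. This completes the proof.

The proof also works with $M$ in place of $\max(\tilde M,0)$ in Eq. (5), and $M-\tilde M$ in place of $\tilde M_-$ in Eq. (15). It then gives $\delta=2\epsilon$. At fixed weights this variant is non-negative and smooth for all $g$, which is convenient for measuring derivatives.

### B. Symmetrization

With one set of weights on all legs, Eq. (15) is no longer linear. To prove Theorem 2 we bound it using a linear function.

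Let $\mathbf e_a$ be the eigenvectors of $\rho$. Those with $\Lambda_a=0$ do not occur in $M$ and are omitted. Set $S=\sum_{a>\chi}\Lambda_a^{1/(k+1)}$, and define

$$
\gamma_a=1\quad(a\le\chi),\qquad \gamma_a=\Lambda_a^{1/(k+1)}/S\quad(a>\chi). \tag{19}
$$

The sequence $\gamma_a$ is non-increasing. Subject to $w\ge0$ and Eq. (4), we minimize

$$
c(w)=\sum_Xw_X\sum_{a>\chi}\gamma_a(\mathbf e_a)_X^2. \tag{20}
$$

If $S>0$, then $c=1$ at $w\equiv1$, and if $S=0$, then $c=0$. A basic optimal solution thus has $c\le1$ and at most $\chi(\chi+1)/2$ nonzero entries. Both $c$ and the feasible set are invariant under $G$. Averaging the solution over $G$ preserves these conditions and enlarges the support by at most a factor $|G|$.

Let $A=\mathrm{diag}(\sqrt w)$ and $\Gamma=\sum_a\sqrt{\gamma_a}\,\mathbf e_a\mathbf e_a^T$. On the kept modes, $A\Gamma$ is an isometry by Eq. (4). On the discarded modes its squared Frobenius norm is $c(w)\le1$. Hence its operator norm is at most $\sqrt2$. Using $\tilde M_-\le|M-\tilde M|$, we find

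$$
\mathcal E\le\|A\cdot(M-\tilde M)\|^2\le2^k\,\|\Gamma^{-1}\cdot(M-\tilde M)\|^2. \tag{21}
$$

In the eigenbasis, $M-\tilde M$ consists of the entries $M_{a_1\dots a_ky}$ with at least one $a_i>\chi$. The product $\prod_i\gamma_{a_i}^{-1}$ is at most $\gamma_a^{-k}$, where $a$ is the largest of the indices. The sum of the squared entries with a fixed index $a$ on one leg is $\Lambda_a\|M\|^2$. Summing over the leg that carries the largest index gives

$$
\mathcal E\le k\,2^k\|M\|^2\sum_{a>\chi}\Lambda_a\gamma_a^{-k}=k\,2^kS^{k+1}\|M\|^2. \tag{22}
$$

Equation (18) now gives Eq. (8). The symmetries of $M$ pass to $\tilde M$ because $G$ commutes with $OO^T$, and then to $T$ because $w$ is invariant.

### C. Winding sectors

For Eq. (10), we work in the common space, using a basis of states with definite currents. Write the tensor at site $i$ as $J\cdot T=I\cdot M+\Delta_i$, and expand the product over sites.

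Each index is shared by two different tensors. Repeated use of the Cauchy–Schwarz inequality therefore bounds the sum of absolute values of each term by the product of the norms of its factors. The left side of Eq. (10) is thus at most $\prod_i(\|M\|+\|\Delta_i\|)-\|M\|^V$. The mean of $\|\Delta_i\|$ is at most $\sqrt\delta\,\|M\|$, and the inequality of arithmetic and geometric means gives Eq. (10).

For Eq. (11), the hypothesis implies $\tilde M\ge0$. Hence $Z_{\mathcal W}(T)=Z_{\mathcal W}(\tilde T)=Z_{\mathcal W}(\tilde M)$. Each configuration in the last sum differs from its weight in $Z_{\mathcal W}(M)$ by $V$ factors between $1-\tau$ and $1+\tau$.

### D. Averaging over orientations

We now derive Theorem 4. A tensor of spin $l$ is equivalent to a harmonic polynomial of degree $l$. For $1\le l\le7$, polynomials invariant under the cubic rotations exist only for $l=4$ and $l=6$, and each is unique up to scale [3]:

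$$
h_4=\sum_ix_i^4-\tfrac35r^4,\qquad
h_6=\sum_ix_i^6-\tfrac{15}{11}r^2\sum_ix_i^4+\tfrac{30}{77}r^6. \tag{23}
$$

Every scaling field of spin 4 or 6 is therefore a multiple of $h_l$ in the frame of the lattice. In the frame of the box it is the same multiple of $h_l(Q\mathbf x)$.

Expand the scaling function in the fields of nonzero spin, keeping the scalar fields to all orders. The zeroth-order term is $R_0(L)$. The terms of second and higher order are $O(L^{-2\omega_4})$, and the linear terms with $l\ge8$ are $O(L^{-\omega_8})$.

Each remaining term is a linear functional of $h_l(Q\mathbf x)$. It is invariant under the cubic rotations of the box, because $R$ is. The space of invariant functionals has the same dimension as the space of invariant polynomials, namely one. It is spanned by the sum of the values of the polynomial on the three coordinate axes, which is nonzero on $h_l$. The ratio of the term to its value at $Q=1$ is thus

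$$
\kappa_l(Q)=\frac{\sum_{j=1}^3h_l(\mathbf q_j)}{3\,h_l(1,0,0)}. \tag{24}
$$

This proves Eq. (12). Inserting $h_4(1,0,0)=2/5$ and $h_6(1,0,0)=2/77$ gives Eq. (13).

For $Q_3$ we have $\sum_{ij}Q_{ij}^4=11/9$, so $\kappa_4=-13/27$. The spin-4 term then cancels in Eq. (14). The other anisotropic terms are $O(L^{-4})$, since $\omega_4\ge2$, $\omega_6\ge4$, and $\omega_8\ge6$.

It remains to show that one box is not enough. Write $Q=B/n$, where the entries of $B$ are integers with no common factor and $n$ is an integer. If $\kappa_4=0$, then $5\sum_{ij}B_{ij}^4=9n^4$. It follows that 5 divides both $n$ and $\sum_{ij}B_{ij}^4$.

A fourth power is 0 or 1 modulo 5. The number of entries of $B$ that are not divisible by 5 is therefore a positive multiple of 5, so it equals 5. On the other hand, the squares in each column sum to $n^2\equiv0$, and nonzero squares are $\pm1$ modulo 5. Each column thus has either zero or two such entries, and their total number is even. This is a contradiction.

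## V. Discussion

We have determined the worst-case cost of positivity in a TRG truncation. The accuracy of any $\chi$-state HOSVD is available without a sign problem at bond dimension $\chi(\chi+1)/2$, up to a factor of two in the error, and at most one of these states can be saved in general. The PTT admits no such guarantee. Raising the bond dimension, the refinement proposed in Ref. [6], thus becomes an automatic procedure with a known error at each step.

The rotated boxes act on the anisotropy that remains after truncation. They can be used with any cubic-symmetric action, including the symmetrized tensors of Ref. [6] and the tuned models of Refs. [2,4]. For a model in which the leading correction has been tuned away, Eq. (14) makes the amplitudes of $L^{-\omega}$ and $L^{-\omega_4}$ vanish together. This is the combination sought in Ref. [4].

These results have limits. We have performed no simulations and give no new estimates of $\nu$ or $\eta$. The tensors in Theorem 3 are constructed examples, not XY tensors. With eleven states and few RG steps, Ref. [6] finds the PTT to be close to the HOSVD, and our theorems promise no gain there. They become useful at higher accuracy, where the $D^6$ entries of the tensor set the practical limit. Like the HOSVD, the cubature truncation controls a local error, and it can still shift $g_c$.

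Rotating the box also leaves scalar corrections untouched, including any with an exponent near two. Fits in $L$ alone can hardly distinguish these from anisotropy, so the origin of the surviving correction in Ref. [6] is not settled. The same two runs that enter Eq. (14) can decide this, because

$$
R(L,1)-R(L,Q_3)=\tfrac{40}{27}A_4(L)+O(L^{-4}) \tag{25}
$$

isolates the anisotropic part.

## Appendix A: Limits of positive truncations

We prove Theorem 3. For parts (a)–(c) we take

$$
M_{XX'yy'}=B_{Xy}B_{X'y'},\qquad B\ge0,\qquad \operatorname{rank}B=\chi, \tag{A1}
$$

and truncate $X$ and $X'$. The HOSVD with $\chi$ states is exact.

### 1. Arbitrary non-negative representations

A matrix is completely positive if it equals $C^TC$ with $C\ge0$. Its cp-rank is the least possible number of rows of $C$. Barioli and Berman [15] proved that, for every $\chi\ge2$, the largest cp-rank among completely positive matrices of rank $\chi$ is $\chi(\chi+1)/2-1$. Choose $B\ge0$ such that $K=B^TB$ attains this value.

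Suppose $I\cdot M=J\cdot T$ with $T\ge0$. Then the range of $IB$ lies in that of $J$, and $T_{xx'yy'}=C_{xy}C'_{x'y'}$, where $C=J^TIB$ and $C'$ is defined likewise on the second leg. It follows that $C^TC=K$. Fixing a nonzero entry of $C'$ shows that either $C$ or $-C$ is non-negative. Since $C$ has $D$ rows, $D$ is at least the cp-rank of $K$. This proves (a).

### 2. The Positive Tensor Truncation

Let $\mathbf b_X$ be the rows of $B$. A PTT uses one unit vector supported on each subsector $c$. The fraction of $\|B\|^2$ that it retains is at most

$$
f=\frac1{\|B\|^2}\sum_{c=1}^D\;\max_{|\mathbf u|=1}\sum_{X\in c}(\mathbf u\cdot\mathbf b_X)^2. \tag{A2}
$$

Adding discarded states to a subsector cannot decrease $f$, so we may assume that the subsectors cover all states. The fidelity is the product of the retained fractions on the two legs.

For (b), let the rows be all vectors in $\{0,1\}^\chi$. Write $\mathbf b=(\mathbf 1+\boldsymbol\xi)/2$, where $\boldsymbol\xi$ is uniformly distributed on $\{\pm1\}^\chi$. Then $\langle|\mathbf b|^2\rangle=\chi/2$.

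For a fixed unit vector $\mathbf u$, the inequality $\cosh t\le e^{t^2/2}$ gives $\langle e^{t\,\mathbf u\cdot\boldsymbol\xi}\rangle\le e^{t^2/2}$. Averaging over a centered Gaussian $t$ of variance $1/2$ yields $\langle e^{(\mathbf u\cdot\boldsymbol\xi)^2/4}\rangle\le\sqrt2$.

Let $\mathbf u_c$ be the maximizers in Eq. (A2), and let $s=\mathbf u_c\cdot\boldsymbol\xi$, with $c$ the subsector containing $\boldsymbol\xi$. By Jensen's inequality,

$$
e^{\langle s^2\rangle/4}\le\langle e^{s^2/4}\rangle\le\sum_c\big\langle e^{(\mathbf u_c\cdot\boldsymbol\xi)^2/4}\big\rangle\le\sqrt2D. \tag{A3}
$$

Since $|\mathbf u_c\cdot\mathbf 1|\le\sqrt\chi$, the triangle inequality gives

$$
f\le\frac{\big(\sqrt\chi+\sqrt{\langle s^2\rangle}\big)^2}{2\chi}
\le\frac12\Big(1+2\sqrt{\ln(\sqrt2D)/\chi}\,\Big)^2. \tag{A4}
$$

This proves Eq. (9). For $\mathcal F\ge0.9$ we need $\ln(\sqrt2D)/\chi\ge(3.6^{1/4}-1)^2/4>1/29$.

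For (c), take $\mathbf b_X=(\cos\theta_X,\sin\theta_X)$ with $\theta_X=(X-\frac12)\pi/2N$. A subsector of $n_c$ states contributes $\frac12\big(n_c+|\sum_{X\in c}e^{2i\theta_X}|\big)$ to the sum in Eq. (A2). The modulus is largest for consecutive states, where it equals $\sin(n_c\pi/2N)/\sin(\pi/2N)$. By concavity of the sine,

$$
f\le\frac12+\frac{D\sin(\pi/2D)}{2N\sin(\pi/2N)}
\le\frac{1+\cos(\pi/4D)}2=\cos^2\frac{\pi}{8D}. \tag{A5}
$$

The second inequality uses $N\sin(\pi/2N)\ge2D\sin(\pi/4D)$ for $N\ge2D$. This proves (c).

### 3. Translation-invariant representations

For (d), let $n=\chi-1$ and label the states by $\boldsymbol\xi\in\{\pm1\}^n$. Define the two-leg tensors

$$
H_{\boldsymbol\xi\boldsymbol\xi'}=2^{-n}\Big(1-\frac2n\,\boldsymbol\xi\cdot\boldsymbol\xi'\Big),\qquad M=\max(H,0). \tag{A6}
$$

The nonzero eigenvalues of $H$ are $1$ and $-2/n$, the latter with multiplicity $n$. Thus $H$ has rank $\chi$ and trace $-1$, and $\|M\|^2\le\|H\|^2\le5$. Evaluating $M$ on the uniform vector gives $\|M\|\ge1$. Hoeffding's inequality gives

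$$
\|M-H\|^2\le\mathrm{Prob}(\boldsymbol\xi\cdot\boldsymbol\xi'>n/2)\le e^{-n/8}.
$$

For a symmetric matrix the HOSVD is the best approximation of rank $\chi$, so $\epsilon\le e^{-n/8}$.

A non-negative $D\times D$ matrix $T$ has non-negative trace. Hence $JTJ^T-IHI^T$ has trace at least 1 and rank at most $D+\chi$, and its norm is at least $(D+\chi)^{-1/2}$. If $\delta\le C\epsilon$, the triangle inequality gives

$$
(D+\chi)^{-1/2}\le\sqrt\delta\,\|M\|+\|M-H\|\le(1+\sqrt{5C})\,e^{-n/16},
$$

which proves (d).

## Appendix B: The Gaussian model

Equation (14) can be checked without the scaling assumption in the Gaussian limit of the O(2) model. At criticality the dispersion is proportional to $E(\mathbf p)=\sum_i(2-2\cos p_i)$. We impose antiperiodic conditions along the three axes of the box.

Let $\phi(\mathbf x)$ be the Fourier coefficients of $\ln E$. By Poisson summation, the finite-size part of the free energy is

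$$
\Phi=\sum_{\mathbf p}\ln E(\mathbf p)-L^3\phi(0)
=L^3\sum_{\mathbf m\ne0}(-1)^{m_1+m_2+m_3}\,\phi(LQ\mathbf m). \tag{B1}
$$

The sum is defined with a factor $e^{-t|\mathbf m|^2}$ and $t\to0$. This is legitimate because $\ln E$ is smooth at the antiperiodic momenta.

Near its only singularity,

$$
\ln E=\ln p^2-\frac{h_4(\mathbf p)}{12p^2}-\frac{p^2}{20}+O(p^4), \tag{B2}
$$

where the remainder is a series of homogeneous terms. The polynomial term produces no tail in $\phi$. Transforming the others, and using $h_4(\partial)\,r^{-1}=105\,h_4(\mathbf x)/r^9$, we obtain

$$
\phi(\mathbf x)=-\frac1{2\pi r^3}-\frac{35\,h_4(\mathbf x)}{16\pi r^9}+O(r^{-7}). \tag{B3}
$$

The first term contributes a constant $\Phi^*$ to Eq. (B1), independent of $L$ and $Q$. The second gives an absolutely convergent, cubic-invariant functional of $h_4(Q\mathbf x)$, to which Eq. (24) applies. Therefore

$$
\Phi=\Phi^*-\frac{35\,\kappa_4(Q)}{16\pi L^2}\sum_{\mathbf m\ne0}(-1)^{m_1+m_2+m_3}\frac{h_4(\mathbf m)}{|\mathbf m|^9}+O(L^{-4}). \tag{B4}
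$$

The average in Eq. (14) removes the entire $L^{-2}$ term.

## References

[1] F. J. Wegner, Phys. Rev. B **5**, 4529 (1972).

[2] M. Hasenbusch, Phys. Rev. B **100**, 224517 (2019).

[3] M. Campostrini, A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. E **57**, 184 (1998).

[4] M. Hasenbusch, *Eliminating leading and subleading corrections to scaling in the three-dimensional XY universality class*, arXiv:2507.19265.

[5] K. Symanzik, Nucl. Phys. B **226**, 187 (1983).

[6] G. Segall, S. Gazit, and D. Podolsky, *Improved Actions using The Renormalization Group*, arXiv:2408.06414.

[7] M. Levin and C. P. Nave, Phys. Rev. Lett. **99**, 120601 (2007).

[8] Z. Y. Xie, J. Chen, M. P. Qin, J. W. Zhu, L. P. Yang, and T. Xiang, Phys. Rev. B **86**, 045139 (2012).

[9] M. Bal, M. Mariën, J. Haegeman, and F. Verstraete, *Renormalization group flows of Hamiltonians using tensor networks*, arXiv:1703.00365.

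[10] J. Chen, J. Jiang, D. Hangleiter, and N. Schuch, *Sign problem in tensor network contraction*, arXiv:2404.19023.

[11] A. J. Ferris, *Unbiased Monte Carlo for the age of tensor networks*, arXiv:1507.00767.

[12] S. Todo, *Markov Chain Monte Carlo in Tensor Network Representation*, arXiv:2412.02974.

[13] S. Hayakawa, H. Oberhauser, and T. Lyons, *Positively Weighted Kernel Quadrature via Subsampling*, arXiv:2107.09597.

[14] J. Hannah and T. J. Laffey, Linear Algebra Appl. **55**, 1 (1983).

[15] F. Barioli and A. Berman, Linear Algebra Appl. **363**, 17 (2003).

[16] F. Pompili, N. Gillis, P.-A. Absil, and F. Glineur, Neurocomputing **141**, 15 (2014).

[17] H. Grimmer, W. Bollmann, and D. H. Warrington, Acta Cryst. A **30**, 197 (1974).

[18] Y. Okabe, K. Kaneda, M. Kikuchi, and C.-K. Hu, Phys. Rev. E **59**, 1585 (1999).

[19] N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. **87**, 160601 (2001).

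[20] D. Poland, S. Rychkov, and A. Vichi, Rev. Mod. Phys. **91**, 015002 (2019).
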